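# A direct proof that the Calabi and Mabuchi topologies agree when the entropy converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darvas proved that four notions of convergence of Kähler potentials coincide along sequences whose entropy converges. We give a one-page proof that does not use the compactness theorem for potentials of bounded entropy. We also give short proofs of the other theorems of his paper. In particular, we show without Perelman's estimates or multiplier ideal sheaves that a Kähler–Ricci flow of finite Calabi length produces a Kähler–Einstein metric.

## 1. Introduction

Let $(X^n,\omega)$ be a connected compact Kähler manifold, and put $V=\int_X\omega^n$ and $\mu=\omega^n/V$. Integrals, norms and convergence in measure refer to $\mu$ unless another measure is displayed. A function is *normalized* if its integral is zero.

For an $\omega$-plurisubharmonic ($\omega$-psh) function $u$, put $\omega_u=\omega+i\partial\bar\partial u$, and let $\mathrm{MA}(u)=\omega_u^n/V$ be its non-pluripolar Monge–Ampère measure. If this measure is absolutely continuous, we write it as $f_u\mu$. Put
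$$\Phi(a)=a\log a,\qquad H(f)=\int\Phi(f).$$
We use the following spaces.

- $\mathcal H$ consists of the smooth normalized $u$ with $\omega_u>0$.
- $\mathcal E$ consists of the $\omega$-psh $u$ for which $\mathrm{MA}(u)$ has mass $1$.
- $\mathcal E^1$ consists of the $u\in\mathcal E$ with $\int|u|\,\mathrm{MA}(u)<\infty$.
- $\mathcal E^{L^q}$ and $\mathcal E^{\rm Ent}$ consist of the normalized $u\in\mathcal E$ with $f_u\in L^q$ and with $H(f_u)<\infty$, respectively.

For $1\le q\le p<\infty$ and $1\le r<\infty$, the Calabi distance $d^C_{p,q}$ and the Mabuchi distance $d^M_r$ are the path length distances on $\mathcal H$ of the Finsler norms
$$\Big(\int|\Delta_{\omega_u}\beta|^pf_u^q\Big)^{1/p}\qquad\text{and}\qquad\Big(\int\big|\beta-\textstyle\int\beta\,\mathrm{MA}(u)\big|^r\,\mathrm{MA}(u)\Big)^{1/r}.$$
They extend to the metric completions. The main theorem is the following.

**Theorem A** (Darvas [D, Theorem 1.6]). *Let $1\le p<\infty$, and let $u_j,u\in\mathcal E^{\rm Ent}$ satisfy $H(f_{u_j})\to H(f_u)$. The following are equivalent:*

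- *(i) $u_j\to u$ in $L^1$;*
- *(ii) $\mathrm{MA}(u_j)\to\mathrm{MA}(u)$ weakly;*
- *(iii) $d^M_1(u_j,u)\to0$;*
- *(iv) $d^C_{p,1}(u_j,u)\to0$.*

### Previous work

The only earlier proof of Theorem A that I know is the one in [D]. It rests on the theorem of Berman, Boucksom, Eyssidieux, Guedj and Zeriahi that sets of bounded entropy are $d^M_1$-compact [BBEGZ, Theorem 2.17]. That theorem is proved by bounding $\int e^{-\lambda u}$ uniformly for *every* $\lambda$, using the vanishing of Lelong numbers and Zeriahi's uniform version of Skoda's theorem. Di Nezza, Guedj and Lu [DGL] later proved a stronger compactness theorem, using plurisubharmonic envelopes and a Moser–Trudinger inequality.

The proof in [D] also uses a smoothing lemma and Pinsker's inequality. Its description of the Calabi topology, extending Clarke–Rubinstein [CR], comes from comparing chordal and intrinsic distances on an $L^{p/q}$-sphere.

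### What is new

1. **Theorem A needs no compactness theorem (§4).** Compactness uses only that the entropies are bounded. Because they *converge*, the functions $\Phi(f_{u_j})$ turn out to be uniformly integrable. The classical bound on $\int e^{\alpha|u|}$ for *one* small $\alpha$ then suffices, and Vitali's theorem finishes the proof. Lelong numbers, the Skoda–Zeriahi theorem, envelopes and smoothing do not appear.

2. **The Calabi completion [D, Theorem 1.2] follows from one explicit inequality (§3).** It is proved with straight segments of densities and Hölder's inequality.

3. **The flow criterion [D, Theorem 1.1] has a maximum principle proof (§5).** In [D], the existence of a Kähler–Einstein metric is deduced from finite length through Rubinstein's multiplier ideal sheaf theorem [R], which depends on Perelman's estimates. Our proof uses only smooth potentials and needs only uniform integrability of the volume forms. The converse is the known convergence theorem for the flow, which we quote, as [D] does.

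The remaining theorem of that paper, [D, Theorem 1.5], is proved in §6. Sections 5 and 6 are not needed for Theorem A, and no result proved in [D] is used anywhere.

## 2. Background

We use five standard facts. None of them involves entropy.

**(F1) The Hörmander–Tian estimate** [T]. There are $\alpha,A>0$ such that every normalized $\omega$-psh function satisfies $u\le A$ and $\int e^{\alpha|u|}\le A$.

**(F2) Locality** [GZ, Corollary 1.7 and §2]. If $u\in\mathcal E^1$ and $v$ is $\omega$-psh, then $\max(u,v)\in\mathcal E^1$, and $\mathrm{MA}(\max(u,v))=\mathrm{MA}(u)$ on $\{u>v\}$.

**(F3) The Mabuchi topology** [D15, Theorems 2, 3 and 5]. Put
$$I_r(u,v)=\int|u-v|^r\,\big(\mathrm{MA}(u)+\mathrm{MA}(v)\big).$$
A sequence is $d^M_r$-Cauchy if and only if $I_r(u_j,u_k)\to0$, and it converges to $u$ if and only if $I_r(u_j,u)\to0$. For $u_j,u\in\mathcal E^1$, normalized or not, $I_1(u_j,u)\to0$ implies that $u_j\to u$ in $L^1$ and $\mathrm{MA}(u_j)\to\mathrm{MA}(u)$ weakly.

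**(F4) Błocki's inequality** ([B]; see [BBEGZ, Lemma 1.9]). For $u,v\in\mathcal E^1$,
$$I(u,v):=\int(u-v)\big(\mathrm{MA}(v)-\mathrm{MA}(u)\big)\ge0,$$
and, with $\gamma=2^{1-n}$,
$$\|\nabla(u-v)\|_2^2\le C\,I(u,v)^{\gamma}\,\big(I(u,0)+I(v,0)\big)^{1-\gamma}.$$

**(F5) The Calabi–Yau theorem.** The map $u\mapsto f_u$ is a bijection from $\mathcal H$ onto the smooth positive probability densities [Y]. By the implicit function theorem, smooth paths correspond to smooth paths. The same map is a bijection from $\mathcal E^{L^q}$ onto the probability densities in $L^q$ ([GZ, Theorem A] and [Di]).

The proof in [D] also uses (F3) and (F5). Fact (F4) is the integration by parts estimate behind uniqueness of Monge–Ampère solutions in $\mathcal E^1$, which [D] quotes as well.

From measure theory we use the theorems of Scheffé and Vitali. We also use that $H$ is lower semicontinuous under weak convergence of probability measures. Indeed, $H(f)=\sup_{\phi\in C^0}\big(\int\phi f-\log\int e^\phi\big)$ [DE, Lemma 1.4.3].

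## 3. The Calabi distance

**Theorem B.** *Let $1\le q\le p<\infty$ and $\theta=q/p$. If $u_0,u_1\in\mathcal H$ have densities $f_0,f_1$, then*
$$\big(\|f_0\|_q+\|f_1-f_0\|_q\big)^\theta-\|f_0\|_q^\theta\ \le\ \theta\,d^C_{p,q}(u_0,u_1)\ \le\ 2^{1-\theta}\|f_1-f_0\|_q^\theta.\tag{1}$$
*Consequently $d^C_{p,q}$ is a metric with completion $\mathcal E^{L^q}$. A sequence is Cauchy, or converges to $u$, exactly when its densities are Cauchy, or converge to $f_u$, in $L^q$. Moreover $(\mathcal E^{L^1},d^C_{2,1})$ is a geodesic $\mathrm{CAT}(1/4)$ space.*

*Proof.* Along a path we have $\dot f=f\,\Delta_{\omega_u}\dot u$, so the Calabi speed is $\sigma=\|\dot f f^{\theta-1}\|_p$.

For the upper bound, take the path $f_t=(1-t)f_0+tf_1$, which is allowed by (F5). Since $f_t\ge\min(t,1-t)|f_1-f_0|$ and $\theta\le 1$,
$$\sigma\le\min(t,1-t)^{\theta-1}\|f_1-f_0\|_q^\theta.$$
Integrating over $[0,1]$ gives the upper bound.

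For the lower bound, take any path and put $N(t)=\|f_0\|_q+\int_0^t\|\dot f_s\|_q\,ds\ge\|f_t\|_q$. Hölder's inequality gives
$$N'=\|\dot f\|_q\le\sigma\|f\|_q^{1-\theta}\le\sigma N^{1-\theta}.$$
Thus $(N^\theta)'\le\theta\sigma$. Integrate, and use $N(1)\ge\|f_0\|_q+\|f_1-f_0\|_q$.

By (1), the densities of a $d^C_{p,q}$-bounded set are bounded in $L^q$. Hence, by (1) again, the two distances have the same Cauchy sequences and the same equivalences between them. Smooth positive probability densities are dense among the probability densities in $L^q$. So the completion is $\mathcal E^{L^q}$ by (F5), and (1) extends to it by continuity.

The last assertion is Calabi's spherical picture (see [CR]). For $(p,q)=(2,1)$ we have $\sigma=\|\partial_t(2\sqrt f)\|_2$. So $u\mapsto2\sqrt{f_u}$ preserves lengths and identifies $\mathcal H$ with the smooth positive functions on the sphere of radius $2$ in $L^2$. This set contains the shorter great circle arc between any two of its points. The completion is therefore the nonnegative part of the sphere, with the spherical distance. It is convex, and each of its triangles lies in a round $2$-sphere of curvature $1/4$. ∎

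## 4. Proof of Theorem A

Write $f_j=f_{u_j}$ and $f=f_u$. By Theorem B, condition (iv) means that $f_j\to f$ in $L^1$. Since $H(f_j)$ is bounded, the $f_j$ are uniformly integrable. We use Young's inequality
$$ab\le e^a+\Phi(b)\qquad(a,b\ge0).\tag{2}$$
With (F1), it gives $\alpha\int|v|f_v\le A+H(f_v)$ for $v\in\mathcal E^{\rm Ent}$. Hence $u_j,u\in\mathcal E^1$, and $I(u_j,0)=-\int u_jf_j$ is bounded.

The implication (iii)⇒(i) is part of (F3). We prove (i)⇒(ii)⇒(iv)⇒(iii).

**(i)⇒(ii).** Put
$$\varepsilon_j=\|u_j-u\|_1^{1/2}+1/j,\qquad v_j=\max(u_j+\varepsilon_j,\,u),\qquad B_j=\{u_j+\varepsilon_j\le u\}.$$
Chebyshev's inequality gives $\mu(B_j)\le\varepsilon_j\to0$. By (F2), the probability measures $\mathrm{MA}(v_j)$ and $\mathrm{MA}(u_j)$ agree outside $B_j$. Their difference therefore has total variation at most $2\int_{B_j}f_j$, which tends to $0$ by uniform integrability.

Next, $0\le v_j-u\le A+\varepsilon_j-u$, and $v_j-u\to0$ in measure. Using $I(v_j,u)\ge0$ and then dominated convergence, we get
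$$I_1(v_j,u)\le2\int(v_j-u)f\to0.$$
By (F3), $\mathrm{MA}(v_j)\to\mathrm{MA}(u)$ weakly. So $\mathrm{MA}(u_j)\to\mathrm{MA}(u)$ weakly too.

**(ii)⇒(iv).** For $m>0$, the function $s\mapsto\Phi(m+s)+\Phi(m-s)-2\Phi(m)$ is even, vanishes at $0$, and has second derivative at least $2/m$. So it is at least $s^2/m$ on $[-m,m]$. Take $m=(f_j+f)/2$ and $s=(f_j-f)/2$. By Cauchy–Schwarz, with $0/0=0$,
$$\tfrac14\|f_j-f\|_1^2\le\int\frac{s^2}{m}\le H(f_j)+H(f)-2H\Big(\frac{f_j+f}2\Big).$$
Now $H(f_j)\to H(f)$ by hypothesis, and $\liminf H\big(\frac{f_j+f}2\big)\ge H(f)$ by (ii) and lower semicontinuity. Hence $f_j\to f$ in $L^1$.

**(iv)⇒(iii).** The functions $\Phi(f_j)\ge-1$ converge in measure to $\Phi(f)$, and their integrals converge to $\int\Phi(f)$. By Scheffé's lemma they converge in $L^1$, so they are uniformly integrable. By (2),
$$\tfrac\alpha4|u_j-u|\,(f_j+f)\le2e^{\frac\alpha4|u_j-u|}+\Phi(f_j)+\Phi(f).$$
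The exponential term is bounded in $L^2$, by (F1) and Cauchy–Schwarz. Therefore
$$G_j:=|u_j-u|\,(f_j+f)\quad\text{is uniformly integrable.}$$

We apply Vitali's theorem twice. First, $|u_j-u|\,|f_j-f|$ is at most $G_j$. It tends to $0$ in measure, because the first factor is bounded in $L^1$ and the second tends to $0$ in $L^1$. Hence $I(u_j,u)\to0$. By (F4) and the Poincaré inequality, $u_j\to u$ in $L^2$.

Since $f_j+f$ is bounded in $L^1$, it follows that $G_j$ itself tends to $0$ in measure. Hence $I_1(u_j,u)=\int G_j\to0$, which is (iii). ∎

*Credit.* Comparing $u_j$ with $\max(u_j,u)$ is a standard device in the study of convergence in capacity. The conclusion of the first step also follows from the capacity results of Dinew–Hiep [DH, Theorem 2.3]. The second step is an instance of the principle that strict convexity upgrades weak convergence to strong convergence; see Visintin [V] and Borwein–Lewis [BL].

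## 5. The Kähler–Ricci flow

Suppose that $X$ is Fano and $\operatorname{Ric}\omega=\omega+i\partial\bar\partial h$, with $\int h=0$. Let $\omega_t=\omega_{u_t}$, with $u_t\in\mathcal H$, solve
$$\partial_t\omega_t=\omega_t-\operatorname{Ric}\omega_t\qquad(t\ge0).$$
Write $f_t=f_{u_t}$, and let $S_t$ be the scalar curvature. Then $\partial_t\log f_t=n-S_t$.

**Theorem C.** *Let $1\le q\le p\le\infty$ with $q<\infty$. The following are equivalent:*

- *(a) the class $[\omega]$ contains a Kähler–Einstein metric;*
- *(b) $\omega_t$ converges exponentially fast in $C^\infty$ to a Kähler–Einstein metric;*
- *(c) $\int_0^\infty\|n-S_t\|_{L^p(f_t^q\mu)}\,dt<\infty$;*
- *(d) the family $\{f_t\}_{t\ge0}$ is uniformly integrable.*

The equivalence of (a), (b) and (c) is [D, Theorem 1.1]. The implication (a)⇒(b) is the theorem of Perelman and Tian–Zhu; see [TZ] and [CS, Theorem 1]. For the other implications we use two classical a priori estimates.

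**(E1)** For $u\in\mathcal H$, a bound on $\|f_u\|_{2n}$ gives a bound on $\|u\|_\infty$. This is Yau's $C^0$ estimate ([Y]; see [K] for every exponent above $1$).

**(E2)** Suppose $\dot\varphi=\log f_\varphi+\varphi-h$ on $X\times[0,\infty)$, with $\varphi$ and $\dot\varphi$ bounded. Then $\omega_\varphi$ is uniformly equivalent to $\omega$, and $\varphi$ is bounded in every $C^k$. These are the higher order estimates of Yau and Cao ([C]; see [PSS, §2]).

**Lemma.** *If the densities of a family $\mathcal F\subset\mathcal H$ are uniformly integrable, then $\sup_{u\in\mathcal F}\int e^{-\lambda u}<\infty$ for every $\lambda>0$.*

The proof uses an auxiliary Monge–Ampère equation on a sublevel set, in the manner of Guo–Phong–Tong [GPT].

*Proof.* Fix $\varepsilon\in(0,1)$. By (F1), $\mu\{u<-k\}\le Ae^{-\alpha k}$. So there is $k>0$ with $\int_{\{u<-k\}}f_u<\varepsilon^n$ for all $u\in\mathcal F$.

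Given $u\in\mathcal F$, choose a smooth $\chi:X\to[0,1]$ equal to $1$ on $\{u\le-2k\}$ and to $0$ on $\{u\ge-k\}$. By (F5) there are $\psi\in\mathcal H$ and a constant $b>0$ with
$$f_\psi=\varepsilon^{-n}\chi f_u+b.$$
At a minimum point $x$ of $u-\varepsilon\psi$ we have $\omega_u\ge\varepsilon\omega_\psi$, so $f_u\ge\varepsilon^nf_\psi>\chi f_u$ there. Thus $\chi(x)<1$ and $u(x)>-2k$. Since $\psi\le A$, we get $u\ge\varepsilon\psi-2k-A$ on $X$. By (F1),
$$\int e^{-\alpha u/\varepsilon}\le Ae^{\alpha(2k+A)/\varepsilon}.$$
As $\varepsilon$ is arbitrary, the lemma follows. ∎

*Proof of Theorem C.* The implication (b)⇒(c) is immediate.

**(c)⇒(d).** If $p<\infty$, the integral is the Calabi length of the flow, so $f_t$ converges in $L^q$ by Theorem B. If $p=\infty$, then $f_t$ converges in $L^1$, because $\|\dot f_t\|_1\le\|n-S_t\|_\infty$. In both cases $\{f_t\}$ is relatively compact in $L^1$, hence uniformly integrable.

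**(d)⇒(a).** *Step 1: a pointwise inequality.* In terms of potentials, the flow is
$$\log f_t=\dot u_t-u_t+h-c_t,\tag{3}$$
where $c_t=-\int\log f_t\ge0$ by Jensen's inequality. The maximum principle for $\partial_tS=\Delta S+|\operatorname{Ric}|^2-S$ gives $S_t\ge\min(0,\min S_0)$. So $\partial_t\log f_t\le K$ for some $K>0$. With $\tau=\log2<1$, this gives
$$\log f_{t+\tau}-K\le\log f_s\le\log f_t+K\qquad(t\le s\le t+\tau).$$
Average over $s$ with the probability measure $2e^{t-s}ds$. Using (3) and $e^{-s}(\dot u_s-u_s)=\partial_s(e^{-s}u_s)$, we obtain
$$\log f_{t+\tau}-K\ \le\ u_{t+\tau}-2u_t+h-\bar c_t\ \le\ \log f_t+K,\tag{4}$$
where $\bar c_t\ge0$ is the average of $c_s$.

*Step 2: uniform bounds.* The left inequality in (4) and (F1) give $f_{t+\tau}\le Ce^{-2u_t}$. By the Lemma, $\|f_t\|_{2n}$ is bounded. By (E1), $u_t$ is uniformly bounded, and hence so is $f_t$.

Evaluating the left inequality at a point where $f_{t+\tau}\ge1$ shows that $\bar c_t$ is bounded. The right inequality then bounds $\log f_t$ from below. So $c_t$ and $\dot u_t$ are bounded too. Now (E2) applies to $\varphi_t=u_t+\int_t^\infty e^{t-s}c_s\,ds$. It shows that $\{u_t\}$ is relatively compact in $\mathcal H$ for the $C^\infty$ topology.

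*Step 3: the limit.* We use the usual monotonicity of Ding's functional. Let $E(u)=\int_0^1\int u\,\mathrm{MA}(su)\,ds$ be the Monge–Ampère energy, whose differential is $\mathrm{MA}$. Put $g_t=e^{h-u_t}/\int e^{h-u_t}$. By (3), $\dot u_t-\log(f_t/g_t)$ is constant on $X$. Therefore
$$\frac d{dt}\Big(E(u_t)+\log\int e^{h-u_t}\Big)=\int\dot u_t(f_t-g_t)=\int(f_t-g_t)\log\frac{f_t}{g_t}\ge0.$$
The expression in parentheses is bounded, so the last integral tends to $0$ along a sequence of times. A smooth subsequential limit $u\in\mathcal H$ satisfies $f_u=e^{h-u}/\int e^{h-u}$. This says that $\operatorname{Ric}\omega_u=\omega_u$. ∎

## 6. Comparison without the entropy hypothesis

**Theorem D** ([D, Theorem 1.5]). *Let $1\le q\le p<\infty$ and $1\le r<\infty$.*

1. *Some $d^M_r$-Cauchy sequence in $\mathcal H$ has no $d^C_{p,q}$-Cauchy subsequence.*
2. *If $q>1$, every $d^C_{p,q}$-Cauchy sequence in $\mathcal H$ is $d^M_r$-Cauchy.*
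3. *Some $d^C_{p,1}$-Cauchy sequence in $\mathcal H$ has no $d^M_r$-Cauchy subsequence.*

*Proof.* Fix a chart with coordinates $z$, a cutoff $\chi\ge0$ supported in it and equal to $1$ near $0$, and a small $a>0$. Below, $k$ is large.

(1) Put $x=\operatorname{Re}z_1$, and let $u_k$ be $ak^{-2}\chi\cos kx$ minus its mean. Then
$$\omega_{u_k}=\omega-a\chi\cos(kx)\,i\partial x\wedge\bar\partial x+O(1/k).$$
So $u_k\in\mathcal H$ and $f_{u_k}=1-b\cos kx+O(1/k)$ for a fixed smooth $b\not\equiv0$. These densities tend weakly to $1$, while $\|f_{u_k}-1\|_1\to\frac2\pi\|b\|_1>0$. Hence they have no $L^q$-Cauchy subsequence. But $u_k\to0$ uniformly, so $(u_k)$ is $d^M_r$-Cauchy by (F3).

(2) By Theorem B, $f_{u_j}\to f_u$ in $L^q$ for some $u\in\mathcal E^{L^q}$. Since $|\Phi(s)|\le C(1+s^q)$, the entropies converge. Theorem A gives $u_j\to u$ in $L^1$, and hence, by (F1), in every $L^s$ with $s<\infty$. Hölder's inequality now gives $I_r(u_j,u_k)\to0$.

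(3) Let $\psi_k\in\mathcal H$ be $a\chi\log(|z|^2+k^{-2})$ minus its mean. On the ball $|z|\le1/k$ we have $\psi_k\le C-2a\log k$. By scaling, the $\mathrm{MA}(\psi_k)$-mass of this ball is bounded below by a positive constant. Hence $m_k:=\int|\psi_k|f_{\psi_k}\to\infty$.

Put $\varepsilon_k=m_k^{-1/(n+2)}$ and $u_k=\varepsilon_k\psi_k$. Expanding $\big((1-\varepsilon_k)\omega+\varepsilon_k\omega_{\psi_k}\big)^n$ gives $f_{u_k}\ge(1-\varepsilon_k)^n+\varepsilon_k^nf_{\psi_k}$. Therefore
$$\|f_{u_k}-1\|_1=2\int(1-f_{u_k})_+\le2n\varepsilon_k\to0,\qquad\int|u_k|f_{u_k}\ge\varepsilon_k^{n+1}m_k\to\infty.$$
So $(u_k)$ is $d^C_{p,1}$-Cauchy, while $I_r(u_j,u_k)\to\infty$ as $k\to\infty$ for each fixed $j$. ∎

## References

[B] Z. Błocki, *Uniqueness and stability for the complex Monge–Ampère equation on compact Kähler manifolds*, Indiana Univ. Math. J. 52 (2003).

[BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties*, J. reine angew. Math. 751 (2019); arXiv:1111.7158.

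[BL] J. Borwein, A. Lewis, *Strong rotundity and optimization*, SIAM J. Optim. 4 (1994).

[C] H.-D. Cao, *Deformation of Kähler metrics to Kähler–Einstein metrics on compact Kähler manifolds*, Invent. Math. 81 (1985).

[CR] B. Clarke, Y. Rubinstein, *Ricci flow and the metric completion of the space of Kähler metrics*, Amer. J. Math. 135 (2013); arXiv:1102.3787.

[CS] T. Collins, G. Székelyhidi, *The twisted Kähler–Ricci flow*, J. reine angew. Math. 716 (2016); arXiv:1207.5441.

[D] T. Darvas, *Comparison of the Calabi and Mabuchi geometries and applications to geometric flows*, arXiv:1602.04309.

[D15] T. Darvas, *The Mabuchi geometry of finite energy classes*, Adv. Math. 285 (2015); arXiv:1409.2072.

[DE] P. Dupuis, R. Ellis, *A Weak Convergence Approach to the Theory of Large Deviations*, Wiley, 1997.

[DGL] E. Di Nezza, V. Guedj, C. H. Lu, *Finite entropy vs finite energy*, arXiv:2006.07061.

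[DH] S. Dinew, Pham Hoang Hiep, *Convergence in capacity on compact Kähler manifolds*, arXiv:0904.4140.

[Di] S. Dinew, *Uniqueness in $\mathcal E(X,\omega)$*, J. Funct. Anal. 256 (2009).

[GPT] B. Guo, D. H. Phong, F. Tong, *On $L^\infty$ estimates for complex Monge–Ampère equations*, Ann. of Math. 198 (2023).

[GZ] V. Guedj, A. Zeriahi, *The weighted Monge–Ampère energy of quasiplurisubharmonic functions*, J. Funct. Anal. 250 (2007).

[K] S. Kołodziej, *The complex Monge–Ampère equation*, Acta Math. 180 (1998).

[PSS] D. H. Phong, N. Sesum, J. Sturm, *Multiplier ideal sheaves and the Kähler–Ricci flow*, Comm. Anal. Geom. 15 (2007).

[R] Y. Rubinstein, *On the construction of Nadel multiplier ideal sheaves and the limiting behavior of the Ricci flow*, Trans. Amer. Math. Soc. 361 (2009).

[T] G. Tian, *On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$*, Invent. Math. 89 (1987).

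[TZ] G. Tian, X. Zhu, *Convergence of Kähler–Ricci flow on Fano manifolds, II*, arXiv:1102.4798.

[V] A. Visintin, *Strong convergence results related to strict convexity*, Comm. Partial Differential Equations 9 (1984).

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
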